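# Jet Multiplicity at Small $x$ with Final-State Branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the logarithms generated by final-state branching in the jet multiplicity distribution of deep inelastic scattering at small $x$. Jets are defined by the $k_T$ algorithm at a resolution $\mu_R\ll Q$. In moment space the $s$-th cumulant is a sum of terms $\alpha_s^n(\alpha_s/\omega)^lT^m$, where $T=\ln(Q^2/\mu_R^2)$ and $m\le 2n+s+1$. The known BFKL expressions for the mean and variance cover $n=0$. We obtain the two highest powers of $T$ for all $n$, $l$ and $s$, including the running coupling, quark pair production and an arbitrary impact factor. The mean and variance are given in closed form. At large $T$ the relative variance does not vanish but approaches a value of order $\sqrt{\alpha_s}$. As an application, we predict the difference between the multiplicities associated with $F_L$ and $F_2$.

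## 1 Introduction

The number of jets accompanying a hard scattering at small $x$ depends on two large logarithms. The first is $\ln(1/x)$, whose leading powers are summed by the BFKL equation [1]. The second is $T=\ln(Q^2/\mu_R^2)$, where $Q$ is the hard scale and $\mu_R$ the jet resolution. Both must be controlled to describe jets much softer than the hard scale.

The terms $[\alpha_s\ln(1/x)\,T]^l$ in the jet rates were computed to third order by Forshaw and Sabio Vera [2] and to all orders by Webber [3]. Ewerz and Webber added the lower powers of $T$ [4], and then found closed expressions for the mean and variance of the multiplicity [5]. These are polynomials in $T$ of degree two and three. Salam showed that angular ordering leaves such leading-order results unchanged [6].

In those calculations the coupling is fixed and each emitted gluon counts as one jet. The corrections were left open in refs. [4, 5]. They carry extra powers of $\alpha_s$ without $\ln(1/x)$, but they need not be small. A gluon can branch into several jets, and each branching supplies a factor $\alpha_sT^2$.

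The branching logarithms are well understood at finite $x$. They were summed to next-to-double-logarithmic (NDL) accuracy for $e^+e^-$ annihilation in refs. [7, 8], and for the mean multiplicity in deep inelastic scattering in ref. [9]. Medves, Soto-Ontoso and Soyez [10] reached the next order for the mean in $e^+e^-$ annihilation, and NDL accuracy in colour-singlet hadroproduction. An NDL calculation retains only the first order in $\alpha_s/\omega$, where $\omega$ is the moment variable conjugate to $x$.

At small $x$, Gribov et al. [11] and Blok, Dokshitzer and Strikman [12] studied the mean particle flow from a ladder ordered in transverse momentum. The two sources of particles used below, fragmentation of ladder gluons and coherent radiation from the exchanged colour octet, were identified in that work. Marchesini [13] formulated a jet calculus for associated distributions at small $x$, and the radiation pattern of the BFKL ladder has been studied numerically [14].

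Here we sum both kinds of logarithm together. With $\bar\alpha=N_c\alpha_s/\pi$, the cumulants of the multiplicity take the form

$$K_s=\sum_{n\ge0}\ \sum_{m\le 2n+s+1}c^{(s)}_{nm}(\bar\alpha/\omega)\,\bar\alpha^{\,n}\,T^m .\tag{1.1}$$

The index $n$ counts orders beyond the leading logarithms of $x$, so ref. [5] concerns $n=0$ and $s=1,2$. We determine the two highest towers, $m=2n+s+1$ and $m=2n+s$, for every $n$ and $s$ and to all orders in $\bar\alpha/\omega$. To our knowledge these have not been given before.

In sect. 2 we derive and solve an equation for the generating function. The cumulants are computed in sect. 3, and in sect. 4 we check them and examine their behaviour at large $T$. Sect. 5 applies the results to $F_L$ and $F_2$.

## 2 Jet-rate generating function

We define jets in the Breit frame with the $k_T$ algorithm [9]. Only its small-angle form will matter. A parton is resolved from the beam if $p_T>\mu_R$, and from a harder neighbour if $p_T\Delta R>\mu_R$, where $\Delta R^2=\Delta y^2+\Delta\phi^2$.

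Let $F_\omega=\int_0^1dx\,x^\omega F(x,Q^2)$ be a moment of a structure function, and $F^{(r)}_\omega$ the part of it with $r$ jets. The generating function and cumulants are

$$R_\omega(u,T)=\sum_r u^r\,\frac{F^{(r)}_\omega}{F_\omega},\qquad K_s=\frac{\partial^s\ln R_\omega}{\partial\lambda^s}\bigg|_{\lambda=0},\qquad u=e^\lambda .\tag{2.1}$$

A transverse momentum $k$ is represented by $t=\ln(k^2/\mu_R^2)$. The coupling at that scale is

$$\bar\alpha(t)=\frac{\bar\alpha}{1+b\bar\alpha t},\qquad b=\frac{11}{12}-\frac{n_f}{6N_c}.\tag{2.2}$$

We hold $z=\omega/\bar\alpha>4\ln2$ fixed. The Lipatov anomalous dimension $\gamma(z)$ is the root between $0$ and $1/2$ of

$$z=\chi(\gamma)\equiv2\psi(1)-\psi(\gamma)-\psi(1-\gamma).\tag{2.3}$$

Terms suppressed by a power of $\mu_R^2/Q^2$ are dropped throughout.

To organize the expansion, we give a term $\lambda^s\bar\alpha^nT^m$ (or $\lambda^s\bar\alpha^nt^m$) the *degree* $m-s-2n$. This is its power of $T$ when $\lambda T$ and $\bar\alpha T^2$ are held fixed. We write $O_j$ for terms of degree at most $j$. The two towers we seek are the terms of degree $1$ and $0$ in $\ln R_\omega$.

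We take two standard results as input. The first is high-energy factorization [1, 15]. Gluons well separated in rapidity are emitted with weight $\bar\alpha(q^2)\,dy\,d^2q/\pi q^2$, a reggeized colour octet is exchanged between them, and the ladder couples to the probe through an impact factor.

The second is coherent branching [7, 8]. To NDL accuracy, the generating functions of gluon and quark jets of hardness $t>0$ obey

$$\ln\Phi_g(t)=\lambda+\int_0^tdt'\,\bar\alpha(t')\left[\frac12\Big(t-t'-\frac{11}6\Big)(\Phi_g-1)+\frac{n_f}{6N_c}\Big(\frac{\Phi_q^2}{\Phi_g}-1\Big)\right],\tag{2.4}$$

$$\ln\Phi_q(t)=\lambda+\frac{C_F}{2N_c}\int_0^tdt'\,\bar\alpha(t')\Big(t-t'-\frac32\Big)(\Phi_g-1),\tag{2.5}$$

where the functions under the integrals are evaluated at $t'$. We set $\Phi_g=1$ for $t<0$.

We must first decide which corrections to the BFKL kernel are needed. Beyond leading order, each rung of the ladder is a cluster of partons at comparable rapidities. The first gluon of a cluster supplies at most one power of $t$, from its transverse momentum. Each further order in $\bar\alpha$ supplies at most two, one soft and one collinear. The kernel divided by $\bar\alpha$ therefore consists of terms $\lambda^s\bar\alpha^nt^m$ with $m\le2n+1$. For $s=0$, real and virtual logarithms cancel, leaving only those of the running coupling.

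As we shall see, $\ln R_\omega$ involves one further integration over $t$, so the kernel is needed down to degree $-1$. The relevant terms are:

1. $s=1,2$ and $m=2n+1$. A gluon much softer than the exchanged momentum $k$ starts a double-logarithmic cascade.
2. $s=1$ and $m=2n$, with the missing logarithm lost at the first gluon. That gluon has $q\sim k$, and again starts a double-logarithmic cascade.
3. $s=1$ and $m=2n$, with the logarithm lost elsewhere. One step of the cascade is hard collinear or soft at wide angle, or one coupling is expanded to first order in $b$.
4. $s=0$. This is the term $b\bar\alpha t$ from the running of the coupling in the ladder.

Everything else is $O_{-2}$. This includes the scale-invariant part of the next-to-leading kernel [16], and configurations sensitive to the details of the clustering, which lose two logarithms.

All the listed terms are generated by the leading-order vertex, the running coupling and eqs. (2.4)–(2.5), with one possible exception. A soft gluon emitted at wide angle to a ladder gluon sees the colour of the rest of the event, and we must compute its contribution.

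Place the ladder gluon at $y=\phi=0$. The harder partons on either side of it are collinear to the two beam directions, and each of these systems is an octet. The three colour charges sum to zero, so the product of any two is $-N_c/2$, exactly in $N_c$. Summing the three eikonal antennae for a soft gluon of transverse momentum $\ell$ gives

$$\begin{aligned}dw&=\frac{\bar\alpha}2\,\frac{d\ell^2}{\ell^2}\,dy\,\frac{d\phi}{2\pi}\left[1+\frac{e^y+e^{-y}}{2(\cosh y-\cos\phi)}\right]\\&=\bar\alpha\,\frac{d\ell^2}{\ell^2}\,dy\,\frac{d\phi}{2\pi}\left[1+\frac{\cos\phi}{2(\cosh y-\cos\phi)}\right].\end{aligned}\tag{2.6}$$

The first term in the last line is the uniform plateau already present in the BFKL kernel. Since it is continuous across the ladder gluon, replacing rapidity by $\ln(1/x)$ as the evolution variable shifts only $O(1)$ units of plateau per hard emission. That is an $O_{-2}$ effect.

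The second term is localized near the ladder gluon. Appendix A shows that, for $\Delta\to0$,

$$\int_{\Delta R>\Delta}dy\,\frac{d\phi}{2\pi}\,\frac{\cos\phi}{\cosh y-\cos\phi}=\ln\frac1{\Delta^2},\tag{2.7}$$

with no constant term. The total radiation is thus that of the collinear distribution $\frac12\bar\alpha\,d\Delta R^2/\Delta R^2$ cut off at $\Delta R=1$. The subsequent cascade of a wide-angle gluon is needed only to double-logarithmic accuracy, so it does not depend on the precise angle. A ladder gluon therefore acts as a jet whose hardness is its own transverse momentum, with no wide-angle correction. The same property is familiar for a soft gluon in $e^+e^-$ annihilation [17].

Soft emission from an octet system leaves it an octet, so this argument can be iterated. Coulomb phases do not alter the colour flow, because with a single incoming coloured parton they are proportional to the unit matrix. Additional hard exchanges cost $\bar\alpha^2$, and are power suppressed if they extend over a large range of $t$.

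We conclude that, to the required accuracy, the generating function of the unintegrated gluon distribution satisfies

$$\omega f(k)=\omega f_0(k)+\int\frac{d^2q}{\pi q^2}\,\bar\alpha(t_q)\Big[\Phi_g(t_q)\,f(|\mathbf k+\mathbf q|)-\theta(k-q)\,f(k)\Big].\tag{2.8}$$

Here $t_q=\ln(q^2/\mu_R^2)$, and the source $f_0$ is concentrated well below $\mu_R$. For fixed coupling and $\Phi_g=u$ above threshold, this is the leading-order equation for resolved jets [18, 4].

To solve eq. (2.8), consider $k\gg\mu_R$. Real and virtual terms with $q<\mu_R$ then cancel up to power corrections. For the remaining real emission we use

$$\int_{q>\mu_R}\frac{d^2q}{\pi q^2}\,e^{\delta t_q}\,|\mathbf k+\mathbf q|^{2\gamma-2}=k^{2\gamma-2}\left[V(\gamma,\delta)\,e^{\delta t}-\frac1\delta+O(e^{-t})\right],\tag{2.9}$$

where

$$V(\gamma,\delta)=\frac{\Gamma(\delta)\,\Gamma(\gamma)\,\Gamma(1-\gamma-\delta)}{\Gamma(1-\delta)\,\Gamma(1-\gamma)\,\Gamma(\gamma+\delta)}=\frac1\delta+\chi(\gamma)+\sum_{j\ge1}\delta^jV_j(\gamma).\tag{2.10}$$

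At each order in $\lambda$ and $\bar\alpha$, the weight $v(t)=\bar\alpha(t)\Phi_g(t)$ is a polynomial in $t$. It can therefore be generated by derivatives with respect to $\delta$. For $\mathcal F(t)=\pi k^2f(k)$ this gives

$$\omega\mathcal F=\Big[\Psi(t)+v(t)\,\chi(\partial_t)+\sum_{j\ge1}v^{(j)}(t)\,V_j(\partial_t)\Big]\mathcal F,\tag{2.11}$$

$$\Psi(t)=\int_0^tdt'\,\bar\alpha(t')\,[\Phi_g(t')-1].\tag{2.12}$$

From eqs. (2.2) and (2.4) we have $v/\bar\alpha=1+O_{-1}$ and $\Psi/\bar\alpha=O_0$. Each derivative lowers the degree by one, so the sum over $j$ is of relative order $O_{-2}$.

At each order, the leading-twist solution is $e^{\gamma(z)t}$ times a polynomial in $t$. We write it as $\mathcal F=\mathcal N(u)\exp\int_0^tg\,dt'$, where the constant $\mathcal N$ is fixed by the region $k\lesssim\mu_R$.

Each new polynomial coefficient of $g$ enters eq. (2.11) through the operator $\chi'+\frac12\chi''\partial_t+\dots$. Since $\chi'\ne0$, this operator is invertible on polynomials, and its inverse does not raise the degree. By induction on the order, $g$ is unique and $g=O_0$. Terms with two or more derivatives are then $O_{-2}$, and eq. (2.11) reduces to

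$$\chi(g)+\frac12\chi''(g)\,\partial_tg=\zeta(u,t)+O_{-2},\qquad\zeta(u,t)\equiv\frac{\omega-\Psi(t)}{\bar\alpha(t)\,\Phi_g(t)}.\tag{2.13}$$

Its solution is

$$g=\gamma(\zeta)-\frac12\,\partial_t\ln\big[-\chi'(\gamma(\zeta))\big]+O_{-2}.\tag{2.14}$$

The second term is the semiclassical prefactor known from the running-coupling BFKL equation [19].

Finally we attach the hard vertex. Let $h(\gamma)$ be its impact factor, normalized so that $\mathcal F=e^{\gamma t}$ gives the structure function $h(\gamma)e^{\gamma T}$. For the gluon distribution integrated up to $k=Q$ we have $h=1/\gamma$. In general,

$$h(\partial_T)\,\mathcal F(T)=h\big(\gamma(\zeta(u,T))\big)\,\mathcal F(T)\,[1+O_{-1}].\tag{2.15}$$

Jets produced at the vertex have no factor $1/\omega$. They give terms $\lambda^s\bar\alpha^nT^m$ with $s\geq1$ and $m\le2n$, and hence another factor $1+O_{-1}$. The ratio $\mathcal N(u)/\mathcal N(1)$ and the contribution of the lower limit in the integral of the second term of eq. (2.14) are independent of $T$, so they too give factors $1+O_{-1}$.

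Dividing by the same expression at $u=1$, we arrive at

$$\boxed{\ \ln R_\omega(u,T)=\int_0^Tdt\,\big[\gamma(\zeta(u,t))-\gamma(\zeta(1,t))\big]+\eta(\zeta(u,T))-\eta(\zeta(1,T))+O_{-1}\ }\tag{2.16}$$

where

$$\eta(z)=\ln\frac{h(\gamma(z))}{\sqrt{-\chi'(\gamma(z))}}.\tag{2.17}$$

The right-hand side of eq. (2.16) is $O_1$, which establishes the bound on $m$ in eq. (1.1).

## 3 Jet multiplicity moments

To extract the cumulants we expand $\Phi_g=1+\lambda N_g+\frac12\lambda^2M_g+\dots$. The mean $N_g$ of a gluon jet is needed to NDL accuracy, and its second moment $M_g$ only to double-logarithmic accuracy. Higher moments enter $\zeta$ at $O_{-2}$. Define

$$\kappa=\sqrt{\bar\alpha/2},\qquad\tau=\kappa t,\qquad c=\frac{n_f}{3N_c}\Big(1-\frac{C_F}{N_c}\Big).\tag{3.1}$$

In the $n_f$ term of eq. (2.4) we may use the leading relation $N_q-1=(C_F/N_c)(N_g-1)$, which follows from eq. (2.5). Then

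$$N_g(t)=1+\int_0^tdt'\,\bar\alpha(t')\Big\{\Big[\frac{t-t'}2-b-c\Big]N_g(t')+c\Big\}.\tag{3.2}$$

Put $N_g=\cosh\tau+\kappa\,n_1(\tau)$. Differentiating twice gives

$$n_1''-n_1=-2b\,\tau\cosh\tau-2(b+c)\sinh\tau,$$

with $n_1(0)=0$ and $n_1'(0)=-2b$. Hence

$$n_1=-\frac b2\big(\tau^2\sinh\tau+\tau\cosh\tau+3\sinh\tau\big)-c\,(\tau\cosh\tau-\sinh\tau),\tag{3.3}$$

which is the NDL gluon jet multiplicity of refs. [8, 10] with the coupling taken at $\mu_R$. At second order in $\lambda$, eq. (2.4) gives $d^2(M_g-N_g^2)/d\tau^2=M_g$, with $M_g(0)=1$ and $M_g'(0)=0$. Therefore

$$M_g=\frac13\,(2\cosh2\tau+\cosh\tau).\tag{3.4}$$

Inserting these results in eq. (2.12), we find $\Psi/\bar\alpha=\lambda S+\lambda P+\frac12\lambda^2W+O_{-2}$, where

$$\begin{aligned}S&=\frac{\sinh\tau}\kappa,\qquad W=\frac{\sinh2\tau+\sinh\tau}{3\kappa},\\P&=-\frac b2\big(\tau^2\cosh\tau+3\tau\sinh\tau\big)-c\,(\tau\sinh\tau-2\cosh\tau+2).\end{aligned}\tag{3.5}$$

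It follows that

$$\zeta=(z-\lambda S)+\Big[(z-\lambda S)\Big(b\bar\alpha t-\lambda\frac{dS}{dt}\Big)-\lambda P-\frac{\lambda^2}2W\Big]+O_{-2}.\tag{3.6}$$

The square bracket has degree $-1$. We therefore expand the integrand of eq. (2.16) to first order in it, and neglect it in $\eta$.

Let $\gamma_j$ and $\eta_j$ denote the $j$-th derivatives of $\gamma(z)$ and $\eta(z)$; appendix B expresses them through $\chi$. The term containing $dS/dt$ is a total derivative. Taking the coefficient of $\lambda^s/s!$, we obtain the two highest towers of every cumulant:

$$\begin{aligned}(-1)^sK_s={}&\gamma_s\int_0^TS^s\,dt+\big[z\gamma_s+(s-1)\gamma_{s-1}+\eta_s\big]\,S(T)^s\\&+\int_0^Tdt\left[s\,\gamma_s\,S^{s-1}P+b\bar\alpha\,(z\gamma_{s+1}+s\gamma_s)\,t\,S^s-\frac{s(s-1)}2\,\gamma_{s-1}\,S^{s-2}\,W\right].\end{aligned}\tag{3.7}$$

The first term is the leading tower. All the integrals are elementary. In terms of

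$$\nu=\kappa T,\qquad A=\nu\cosh\nu-\sinh\nu,\qquad B=\nu\sinh2\nu-\sinh^2\nu-\nu^2,\tag{3.8}$$

those needed for $s=1,2$ are

$$\int S=\frac{\cosh\nu-1}{\kappa^2},\qquad\int tS=\frac A{\kappa^3},\qquad\int S^2=\frac{\sinh2\nu-2\nu}{4\kappa^3},\qquad\int tS^2=\frac B{4\kappa^4},$$

$$\int P=-\frac1\kappa\Big[\frac b2(\nu^2\sinh\nu+A)+c\,(A-2\sinh\nu+2\nu)\Big],\qquad\int W=\frac{\sinh^2\nu+\cosh\nu-1}{3\kappa^2},$$

$$\int SP=-\frac1{4\kappa^2}\Big[b\,(\nu^2\sinh^2\nu+B)+c\,\big(B-4(\cosh\nu-1)^2\big)\Big].$$

The mean number of jets, $\bar r_\omega=K_1$, is thus

$$\boxed{\begin{aligned}\bar r_\omega={}&-\gamma_1\,\frac{\cosh\nu-1}{\kappa^2}-\frac1\kappa\Big\{(z\gamma_1+\eta_1)\sinh\nu\\&+b\Big[2z\gamma_2A+\frac{\gamma_1}2\,(3A-\nu^2\sinh\nu)\Big]-c\,\gamma_1\,(A-2\sinh\nu+2\nu)\Big\}\end{aligned}}\tag{3.9}$$

and the variance, $\sigma^2_\omega=K_2$, is

$$\boxed{\begin{aligned}\sigma^2_\omega={}&\gamma_2\,\frac{\sinh2\nu-2\nu}{4\kappa^3}+\frac1{\kappa^2}\Big\{\Big(z\gamma_2+\frac23\gamma_1+\eta_2\Big)\sinh^2\nu-\frac{\gamma_1}3(\cosh\nu-1)\\&+\frac b2\big[(\gamma_2+z\gamma_3)B-\gamma_2\,\nu^2\sinh^2\nu\big]-\frac c2\,\gamma_2\big[B-4(\cosh\nu-1)^2\big]\Big\}\end{aligned}}\tag{3.10}$$

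At fixed $\nu$, the omitted terms are of relative order $\bar\alpha$ in both expressions.

Expanding in $\bar\alpha$ at fixed $T$ gives the leading order in $\ln(1/x)$, followed by the two highest logarithms at next-to-leading order:

$$\bar r_\omega=-\frac{\gamma_1}2T^2-(z\gamma_1+\eta_1)\,T-\bar\alpha\Big[\frac{\gamma_1}{48}T^4+\frac{z\gamma_1+\eta_1+4bz\gamma_2}{12}\,T^3\Big]+\dots,\tag{3.11}$$

$$\begin{aligned}\sigma_\omega^2={}&\frac{\gamma_2}3T^3+\Big(z\gamma_2+\frac{\gamma_1}2+\eta_2\Big)T^2\\&+\bar\alpha\Big[\frac{\gamma_2}{30}T^5+\frac{8z\gamma_2+8\eta_2+5\gamma_1+12bz\gamma_3}{48}\,T^4\Big]+\dots.\end{aligned}\tag{3.12}$$

## 4 Discussion of the jet multiplicity moments

We first compare with Ewerz and Webber [5]. They impose an upper limit on the emitted momenta instead of using an impact factor. A saddle-point evaluation of their generating function gives the prefactor $\gamma\sqrt{-\chi'}$, which in our notation means $h=-\gamma\chi'$. With this choice, and the relations in appendix B, the $n=0$ terms of eqs. (3.11) and (3.12) become

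$$\bar r_\omega=-\frac{T^2}{2\chi'}-\frac1{\chi'}\Big(\frac1\gamma+\frac{\chi''}{2\chi'}+\chi\Big)T,\tag{4.1}$$

$$\sigma^2_\omega=-\frac{\chi''}{3\chi'^3}T^3+\frac1{\chi'}\Big(\frac12-\frac1{\gamma^2\chi'}-\frac{\chi\chi''}{\chi'^2}-\frac{\chi''}{\gamma\chi'^2}-\frac{\chi''^2}{\chi'^3}+\frac{\chi'''}{2\chi'^2}\Big)T^2.\tag{4.2}$$

These agree term by term with ref. [5]. The variance given there also has a term linear in $T$. It is the $n=0$ member of the third tower, so for their choice of vertex it can simply be added to eq. (3.10).

A second check avoids the expansion leading to eq. (2.14). For $b=c=0$ we have $N_g=\cosh\kappa t$, and eq. (2.9) solves the $O(\lambda)$ part of eq. (2.8) directly. Up to a term independent of $T$,

$$\bar r_\omega=\frac12\sum_{\delta=\pm\kappa}\frac{V(\gamma,\delta)}{\chi(\gamma)-\chi(\gamma+\delta)}\,\frac{h(\gamma+\delta)}{h(\gamma)}\,e^{\delta T}.\tag{4.3}$$

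The coefficient of $e^{\delta T}$ is $-\gamma_1/\delta^2-(z\gamma_1+\eta_1)/\delta+O(1)$, in agreement with eq. (3.9).

The meaning of the mean is clearest if the coupling in eq. (2.16) is left unexpanded. Let $\rho(t)=\int_0^t\bar\alpha(t')N_g(t')\,dt'$ and $z_t=\omega/\bar\alpha(t)$. To the same accuracy,

$$\bar r_\omega=-\int_0^Tdt\,\gamma_1(z_t)\left[\frac{\rho(t)}{\bar\alpha(t)}+z_tN_g(t)\right]-\eta_1(z_T)\,\frac{\rho(T)}{\bar\alpha(T)}.\tag{4.4}$$

The first term is the height $\rho$ of the jet plateau, multiplied by the mean rapidity interval $-(\partial\gamma/\partial\omega)\,dt$ that the ladder spends in $dt$. The second counts the jets from hard ladder gluons, and the last corrects the length of the plateau at the hard end. For $\gamma=1/z$, the first two terms describe the ordered-ladder mechanisms of refs. [11, 12]. Eq. (4.4) shows how the full BFKL dynamics modifies their weights.

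Branching multiplies the leading term of the mean by $2(\cosh\nu-1)/\nu^2$. For $\bar\alpha=0.2$ and $Q=100$ GeV, this factor is about $1.3$ at $\mu_R=5$ GeV and $1.9$ at $\mu_R=1$ GeV. The terms proportional to $b$ act in the opposite direction and are not small at these scales. The unexpanded form (4.4) should therefore be preferred in numerical work.

At large $\nu$ the behaviour differs qualitatively from the leading-order one. We divide eqs. (3.9) and (3.10) by $N_g(T)$ and $N_g(T)^2$ respectively, and drop terms suppressed by $e^{-\nu}$. The terms in $\nu^2$ cancel in both ratios. The terms linear in $\nu$ that remain are

$$-\frac{2b\nu}\kappa\,(\gamma_1+z\gamma_2)\qquad\text{and}\qquad\frac{b\nu}{2\kappa^2}\,(3\gamma_2+2z\gamma_3).$$

These are exactly the terms generated by replacing $\bar\alpha$ with $\bar\alpha(T)=\bar\alpha\,(1-2b\kappa\nu+\dots)$ in the leading contributions. With $\kappa$ and $z$ now evaluated at the scale $Q$, we obtain

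$$\frac{\bar r_\omega}{N_g}\to-\frac{\gamma_1}{\kappa^2}-\frac1\kappa\big[z\gamma_1+\eta_1-2bz\gamma_2+2c\gamma_1\big],\tag{4.5}$$

$$\frac{\sigma^2_\omega}{N_g^2}\to\frac{\gamma_2}{2\kappa^3}+\frac1{\kappa^2}\Big[z\gamma_2+\frac23\gamma_1+\eta_2+b\Big(\gamma_2-\frac z2\gamma_3\Big)+\frac32c\,\gamma_2\Big].\tag{4.6}$$

All dependence on $\mu_R$ has been absorbed into the gluon jet multiplicity, as collinear factorization requires. This is a third check, and it tests the terms in $b$ and $c$.

At leading order in $\ln(1/x)$, the ratio $\sigma^2_\omega/\bar r_\omega^2$ falls like $1/T$ [3, 5]. Eqs. (4.5) and (4.6) show that this narrowing stops when $\nu\sim1$. For any $s$, the leading tower in eq. (3.7) gives at large $\nu$

$$\frac{K_s}{K_1^s}\to\frac{\kappa^{s-1}}s\,\frac{\gamma_s}{\gamma_1^s},\qquad\text{in particular}\qquad\frac{\sigma^2_\omega}{\bar r_\omega^2}\to\sqrt{\frac{\bar\alpha}2}\;\frac{\chi''}{2|\chi'|}.\tag{4.7}$$

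The scaled cumulants thus become independent of the resolution. In the approximation $\gamma=1/z$ they equal $(s-1)!\,(\kappa z)^{s-1}$, which are those of a gamma distribution with shape parameter $\sqrt{2\bar\alpha}/\omega$.

As in ref. [5], the coefficient functions are singular at $z=4\ln2$, and the ordering of the towers fails near that point. They are analytic in $\bar\alpha/\omega$ near zero, so their inverse Mellin transforms are series in $\bar\alpha\ln(1/x)$ that converge for every $x$. The first two moments in $x$-space follow by inverting $F_\omega K_1$ and $F_\omega(K_2+K_1^2)$ and dividing by $F(x,Q^2)$. If the structure function is dominated by a power $x^{-1-\omega_0}$ with $\omega_0>4\bar\alpha\ln2$, our formulae apply directly with $\omega=\omega_0$.

## 5 Jet multiplicity associated with $F_L$ and $F_2$

The hard process enters eq. (2.16) only through $h$, so predictions for physical structure functions are immediate. For massless quarks, the impact factors of Catani and Hautmann [20] are, in our convention and up to a common constant,

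$$h_2=\frac{2+3\gamma-3\gamma^2}{\gamma^2\,(3-2\gamma)}\,\Omega,\qquad h_L=\frac{2\,(1-\gamma)}{\gamma\,(3-2\gamma)}\,\Omega,\qquad\Omega=\frac{[\Gamma(1-\gamma)\,\Gamma(1+\gamma)]^3}{\Gamma(2-2\gamma)\,\Gamma(2+2\gamma)}.\tag{5.1}$$

Substituting either into eq. (2.17) completes eqs. (3.7), (3.9) and (3.10) for that structure function. We assume $\gamma T\gg1$, so that terms of relative order $(\mu_R^2/Q^2)^\gamma$ are negligible.

The leading tower is the same for $F_L$ and $F_2$. In the second, the running coupling and flavour terms cancel in the difference, leaving

$$K_s^{(L)}-K_s^{(2)}=\Big(-\frac{\sinh\nu}\kappa\Big)^s\,\frac{d^s}{dz^s}\ln\frac{2\gamma\,(1-\gamma)}{2+3\gamma-3\gamma^2}.\tag{5.2}$$

For the mean this is

$$\bar r^{(L)}_\omega-\bar r^{(2)}_\omega=\frac{\sinh\nu}\kappa\;\frac{2\,(1-2\gamma)}{|\chi'|\,\gamma\,(1-\gamma)\,(2+3\gamma-3\gamma^2)},\tag{5.3}$$

with relative corrections of order $\sqrt{\bar\alpha}$ at fixed $\nu$.

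The difference is positive throughout $0<\gamma<1/2$, so longitudinal photons are accompanied by more jets. The reason is the extra collinear pole in $h_2$. It allows the quark to take over the last part of the evolution, which shortens the gluon ladder and its plateau.

## 6 Conclusions

We have extended the leading-order BFKL results for the jet multiplicity to every subleading order in $\ln(1/x)$, keeping the two highest powers of $\ln(Q^2/\mu_R^2)$ at each order. The result is the generating function (2.16). It gives all cumulants through eq. (3.7), and the mean and variance in the closed forms (3.9) and (3.10). The polynomial growth found at leading order is replaced by growth proportional to powers of the gluon jet multiplicity, and the relative width of the distribution levels off.

The derivation rests on high-energy factorization and coherent branching, which we have taken as established. We have not computed the third tower. It would require the next-to-leading BFKL eigenvalue, the jets produced at the hard vertex, and the plateau height at the accuracy reached for $e^+e^-$ annihilation in ref. [10].

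Our argument also uses the fact that only one coloured parton is incoming. In hadron collisions, Coulomb phases can change the colour flow [21], and their effect on the multiplicity fluctuations would need a separate study.

## A Wide-angle radiation from a ladder gluon

To prove eq. (2.7), split the integral at $|y|=\epsilon$, with $\Delta\ll\epsilon\ll1$. For $|y|>\epsilon$, the azimuthal average of the integrand is $\coth|y|-1$. This region gives

$$2\int_\epsilon^\infty dy\,(\coth y-1)=-2\ln(2\epsilon)+O(\epsilon).\tag{A.1}$$

In the strip $|y|<\epsilon$ the integrand can be replaced by $2/\Delta R^2$, with an error that vanishes as $\epsilon\to0$. In polar coordinates $(\Delta R,\theta)$ the strip gives

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,2\ln\frac{\epsilon}{\Delta\,|\sin\theta|}=2\ln\frac{2\epsilon}\Delta.\tag{A.2}$$

The sum of the two contributions is $-2\ln\Delta$.

## B Derivatives of the anomalous dimension and impact factor

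Let primes denote derivatives with respect to $\gamma$. Differentiating $\chi(\gamma(z))=z$ gives

$$\gamma_1=\frac1{\chi'},\qquad\gamma_2=-\frac{\chi''}{\chi'^3},\qquad\gamma_3=\frac{3\chi''^2-\chi'\chi'''}{\chi'^5}.\tag{B.1}$$

From eq. (2.17),

$$\eta_1=\frac{\eta'}{\chi'},\qquad\eta_2=\frac{\eta''}{\chi'^2}-\frac{\chi''\eta'}{\chi'^3},\qquad\eta'=\frac{h'}h-\frac{\chi''}{2\chi'}.\tag{B.2}$$

For the choice $h=-\gamma\chi'$ used in eqs. (4.1) and (4.2), $\eta'=1/\gamma+\chi''/(2\chi')$.
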